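\documentclass[a4paper,10pt]{amsart}
\usepackage[left=27mm,right=27mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sw}{Sw}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Af}{\mathbb A}
\newcommand{\FF}{\mathbb F}
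\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fN}{\mathfrak N}

\title{On the moduli of hypersurfaces in arbitrary projective manifolds and orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq 3$. We prove that pairs $(X,Y)$, where $X\subset\PP^N$ is any smooth nondegenerate variety with given Hilbert polynomial and $Y\in|\cO_X(d)|$ is smooth, form a separated stack with a quasi-projective coarse moduli space over $\ZZ$. Nothing is assumed about the canonical class, the stability or the automorphisms of $X$. For $X=\PP^N$ this is Mumford's theorem on smooth hypersurfaces, and the bound on $d$ is sharp. In characteristic $0$ we treat orbifolds as well. In particular, we construct quasi-projective moduli spaces of quasismooth hypersurfaces in any projective orbifold, toric or not, with no condition on the unipotent radical of its automorphism group. Stability is proved using covariants obtained from the singular members and the wild monodromy of pencils.
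\end{abstract}

\maketitle

\section{Introduction}

This paper constructs moduli spaces of smooth hypersurfaces in an arbitrary ambient variety, which is itself allowed to move. The construction uses geometric invariant theory (GIT). For manifolds we work over $\ZZ$, and for orbifolds over an algebraically closed field $k$ of characteristic $0$.

The model is Mumford's theorem that smooth hypersurfaces of degree $d\geq3$ in $\PP^N$ are stable \cite[Proposition 4.2]{GIT}. His proof rests on two facts: the discriminant is an invariant, and the group is reductive. If $\PP^N$ is replaced by another variety $X$, the discriminant survives \cite{GKZ}, but $\Aut(X)$ need not be reductive. If $X$ also varies there is a more serious difficulty. The stack of polarised manifolds is not separated, and Koll\'ar \cite{Kol06} has shown that their moduli spaces need not be quasi-projective.

For fixed $X$, Bunnett \cite{Bun} studied the problem when $X$ is a toric orbifold, using the non-reductive GIT of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK}. His quasi-projectivity theorem concerns Cartier hypersurfaces in those weighted projective spaces which satisfy a condition $(\mathfrak C)$ on unipotent stabilisers. This condition already fails for $\PP(1,2,3)$, and assumptions of the same kind are present in the recent relative version of the theory \cite{HHJ}. Bunnett and Namanya \cite{BN} construct separated moduli spaces for toric $X$ under a reductivity hypothesis. For complete intersections in $\PP^N$, separatedness is due to Benoist \cite{Ben13}. Quasi-projectivity was proved by Benoist \cite{Ben14} for certain degrees, and by Bakker, Brunebarbe and Tsimerman \cite{BBT} over $\mathbb C$ when the period map is quasi-finite.

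For varying $X$, the general theorems known to us assume either a stability property or positivity of the (log) canonical class. In characteristic $0$, Viehweg \cite{Vie} treats polarised manifolds with $K_X$ semiample, and the theory of stable pairs \cite{Kol23,KP} treats pairs with $K_X+Y$ ample.

Our main result is that a smooth hypersurface of degree at least three removes the need for any such hypothesis. Fix $N$, $d$ and a Hilbert polynomial $\Pi$ of positive degree. Let $H$ be the scheme over $\ZZ$ of pairs $(X,f)$, where $X\subset\PP^N$ is smooth, connected and nondegenerate with Hilbert polynomial $\Pi$, and $f\in H^0(X,\cO_X(d))$ defines a smooth hypersurface $Y$. The geometric points of
\[\cM=[\,H/\GL_{N+1}\,]\]
are the projective equivalence classes of pairs $(X,Y)$. Let $\cE$ be the tautological bundle of linear forms on $\cM$.

\begin{theorem*}[Theorem \ref{thm_main}]
Let $d\geq3$. Then $\cM$ is separated, its coarse moduli space is a quasi-projective scheme over $\ZZ$, and a power of $(\det\cE)^{-1}$ descends to an ample line bundle on it. Moreover, $H$ lies in the stable locus of an equivariant projective embedding.
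\end{theorem*}

The theorem is false for $d=2$, as quadrics show. It applies to uniruled $X$, to $X$ with non-reductive automorphism group, and to $X$ which is Chow or K-unstable. In characteristic $0$, separatedness and quasi-projectivity follow from \cite{Kol23,KP} when $K_X+Y$ is ample. The remaining cases include all those in which $-(K_X+Y)$ is ample. In positive and mixed characteristic we know of no earlier result of this kind valid in every dimension, even for large $d$. For curves, related GIT constructions were given by Polishchuk \cite{Pol}.

In characteristic $0$ the method extends to orbifolds and to classes which are neither divisible nor Cartier. Write $\cY^{\QS}_\alpha\subset|\alpha|$ for the quasismooth locus.

\begin{theorem*}[Theorem \ref{thm_fixed}]
Let $X$ be a projective variety of dimension $n\geq 1$ over $k$ with quotient singularities, and let $\alpha\in\Cl(X)$ be ample. Suppose that there are an ample $\beta\in\Cl(X)$ and an integer $d$ such that $|\alpha-d\beta|\neq\emptyset$ and the section ring of $\beta$ contains $n+1$ algebraically independent homogeneous elements of degree less than $d/2$. Then $\Aut(X,\alpha)$ acts properly on $\cY_\alpha^{\QS}$ and has a quasi-projective geometric quotient.
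\end{theorem*}

The hypothesis holds whenever $\alpha-3\beta$ is effective for some ample and base point free Cartier class $\beta$. It also holds for every weighted projective space and every degree greater than twice the largest weight. Thus neither $(\mathfrak C)$ nor the Cartier hypothesis of \cite{Bun} is needed in this range. Theorem \ref{thm_weighted} is a version in which the orbifold varies.

Both proofs start from the same idea. Instead of the value of the discriminant at $f$, we use its Taylor expansion along the pencils $f-ts^d$, where $s$ is a linear form. The coefficients are covariants, that is, polynomials in $s$ depending equivariantly on $(X,f)$. In characteristic $0$ we show that $f-ts^d$ is always singular for some finite $t$ if $s\neq0$. Hence the covariants have no common zero, and this forces stability. In characteristic $p$ all the hypersurfaces $f-ts^d$ may be smooth. We show that their cohomology is then wildly ramified at $t=\infty$, and obtain the missing covariants by expanding functions on an \'etale cover.

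The stability criterion of Section \ref{sec_git} is similar in spirit to that of Viehweg \cite[Chapter 4]{Vie}, with covariants in place of weak positivity. The construction in Section \ref{sec_disc} is a form of Cayley's description of the discriminant as the determinant of a complex \cite[Chapter 2]{GKZ}. Discriminants of a varying $X$ also appear in Paul's work on the Mabuchi energy \cite{Paul}. The perturbation argument of Proposition \ref{prop_orb} follows the idea of Broughton's tame polynomials \cite{Bro}.

\section{Geometric invariant theory and covariants}\label{sec_git}

In this section we prove the stability criterion on which the paper rests, and deduce from it a criterion for non-reductive groups.

Let $R$ be $\ZZ$ or $k$. Let $E$ be a free $R$-module of rank $e\geq1$, viewed also as an affine space, and let $\Lambda\subset\GL(E)$ be a split reductive closed subgroup scheme. Let $K\subset E$ be a reduced closed $\Lambda$-invariant cone which spans $E$. If $R=\ZZ$ we always take $K=E$. Suppose that $\Lambda$ acts on a quasi-projective $R$-scheme $H$ with an ample linearisation $\cL$.

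\begin{defn}
Let $\cV$ be an equivariant vector bundle on $H$. A \emph{covariant of order $r$ with values in $\cV$} is an element of $\big(H^0(H,\cV)\otimes R[K]_r\big)^\Lambda$.

We say that the \emph{condition $(\fN)$} holds if, Zariski locally on $\Spec R$, there is an equivariant vector bundle $\cV$ with the following property. For every geometric point $(h,s)$ of $H\times K$ with $s\neq0$, there are covariants with values in $\cV$ of arbitrarily large order which do not vanish at $(h,s)$.
\end{defn}

It is essential that $\cV$ does not depend on the order.

\begin{theorem}\label{thm_crit}
Suppose that $(\fN)$ holds and let $m\gg0$. Then there is an equivariant immersion of $H$ into a projective space, given by sections of a power of $\cL\otimes(\det E)^{-m}$, under which every geometric point of $H$ is stable.

Consequently $\Lambda$ acts properly on $H$, and there is a quasi-projective geometric quotient $H/\Lambda$. It is the coarse moduli space of $[H/\Lambda]$, and a power of $\cL\otimes(\det E)^{-m}$ descends to an ample line bundle on it.
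\end{theorem}

\begin{proof}
By a representation we mean a $\Lambda$-module which is finite and free over the base ring. Every $\Lambda$-module is a directed union of images of representations \cite[\S1.5, \S2.2]{Ser}.

Let $\kappa$ be an algebraically closed field over $R$. For a 1-parameter subgroup $\lambda$ of $\Lambda_\kappa$, let $|\lambda|$ be the largest absolute value of a weight of $\lambda$ on $E_\kappa$. For each representation $U$ there is a constant $C(U)$, independent of $\kappa$ and $\lambda$, such that the weights of $\lambda$ on $U_\kappa$ have absolute value at most $C(U)|\lambda|$. Indeed, $\lambda$ is conjugate to a cocharacter of a fixed split maximal torus, and $|\cdot|$ is a norm on these.

We make the following choices, in order.
\begin{enumerate}
\item Choose a representation $U_0\to H^0(H,\cL^{j_0})$ defining an immersion, and fix any $m>2C(U_0)$.
\item Cover $\Spec R$ by finitely many open sets $\Spec R'$ as in $(\fN)$. For a large multiple $j=ij_0$, there is over each $R'$ a representation $U$ with an equivariant surjection $U\otimes\cO\to\cV^\vee\otimes\cL^j$. A covariant of order $r$ then gives an equivariant map
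\[c:U\longrightarrow H^0(H_{R'},\cL^j)\otimes R'[K]_r\]
which vanishes at the same points $(h,s)$.
\item Choose $r_0>2e\,(C(U)+jme)$ for each of these $U$. By quasi-compactness, over each $R'$ finitely many covariants of order at least $r_0$ have no common zero on $H\times(K-\{0\})$.
\item Choose a representation $W\to H^0(H,\cL^j)$ which has $U_0^{\otimes i}$ as a summand, and whose image contains, after localisation to $R'$, all the sections occurring in these finitely many maps $c$.
\end{enumerate}
Then $W\otimes(\det E)^{-jm}$ defines an equivariant immersion of $H$.

Let $h\in H(\kappa)$ and let $\lambda$ be non-trivial. Let $w$ be its largest weight on $E_\kappa$ and $\delta$ its weight on $\det E_\kappa$. By the Hilbert--Mumford criterion it suffices to find a weight vector $\sigma\in W_\kappa$ with
\[\sigma(h)\neq0\quad\text{and}\quad\wt(\sigma)>jm\delta.\]

Suppose first that $w\leq|\lambda|/(2e)$. Then the smallest weight on $E_\kappa$ is $-|\lambda|$, so $\delta<-|\lambda|/2$. Some weight vector $\sigma$ in $(U_0^{\otimes i})_\kappa$ does not vanish at $h$, and
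\[\wt(\sigma)\geq-iC(U_0)|\lambda|>-jm|\lambda|/2>jm\delta.\]

Now suppose that $w>|\lambda|/(2e)$. Some $s_0\in K(\kappa)$ has a non-zero component $s$ of weight $w$, and $s=\lim_{t\to\infty}t^{-w}\lambda(t)s_0$ lies in $K(\kappa)$. One of the chosen maps $c$, of order $r\geq r_0$, does not vanish at $(h,s)$. So there is a weight vector $v\in U_\kappa$ such that $c(v)(s)$ does not vanish at $h$. By equivariance, $c(v)(s)$ lifts to a weight vector $\sigma\in W_\kappa$ with
\[\wt(\sigma)=\wt(v)+rw>\Big(\frac{r_0}{2e}-C(U)\Big)|\lambda|>jme|\lambda|\geq jm\delta.\]
This proves stability.

Let $\overline H$ be the closure of $H$. By Mumford's theorem \cite[Theorem 1.10]{GIT} and Seshadri's extension of it to $\ZZ$ \cite[Theorem 4]{Ses}, the stable locus of $\overline H$ has a geometric quotient. The quotient map is affine, and the quotient is open in the projective scheme given by the ring of invariants. The invariant open subset $H$ is the preimage of an open subset $H/\Lambda$. Finally, $[H/\Lambda]\to H/\Lambda$ is an adequate moduli space of a stack with quasi-finite separated diagonal. It is therefore a coarse moduli space and a separated morphism \cite[Theorem 8.3.2]{Alp}, so the action is proper.
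\end{proof}

\begin{cor}\label{cor_nonred}
Let $R=k$. Let $G$ be any linear algebraic group with a homomorphism $G\to\Lambda$ having finite kernel, and let $V^\circ$ be an invariant open subset of a representation $V$ of $G$. Suppose that for each $(f,s)\in V^\circ\times(K-\{0\})$ some $G$-invariant regular function on $V^\circ\times K$, homogeneous of positive degree on $K$, does not vanish at $(f,s)$. Then $G$ acts properly on $V^\circ$ and has a quasi-projective geometric quotient.
\end{cor}

\begin{proof}
Let $\Gamma$ be the kernel and $\overline G=G/\Gamma\subset\Lambda$. The functions descend to $(V^\circ/\Gamma)\times K$. Put $H=\Lambda\times^{\overline G}(V^\circ/\Gamma)$. This is quasi-affine over $\Lambda/\overline G$, which has an ample linearisation by Chevalley's theorem, so $H$ has one too. Since
\[H\times K=\Lambda\times^{\overline G}\big((V^\circ/\Gamma)\times K\big),\]
the given functions and their powers are covariants with values in $\cO_H$, and $(\fN)$ holds. By Theorem \ref{thm_crit}, $\overline G$ acts properly on $V^\circ/\Gamma$ with quasi-projective geometric quotient $H/\Lambda$. The result follows because $V^\circ\to V^\circ/\Gamma$ and $G\to\overline G$ are finite quotient maps.
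\end{proof}

\section{The discriminant series}\label{sec_disc}

We now construct covariants. Since Hilbert schemes may be non-reduced, we work over an arbitrary noetherian base.

\subsection{The characteristic series}

Let $\cX\to S$ be smooth and proper of relative dimension $n$, with $S$ a noetherian scheme. Here $\cX$ is a scheme or, if $S$ is a $k$-scheme, a Deligne--Mumford stack. For a line bundle $L$ on $\cX$, let $J$ be the bundle of relative 1-jets of $L$, which has rank $n+1$. In a local trivialisation of $L$ the jet of a section $f$ is $j^1f=(f,\dd f)$. We call $f$ \emph{smooth} if $j^1f$ vanishes nowhere. This means that $f$ defines a smooth hypersurface in every fibre.

Fix a smooth $f$. Suppose that we are given a line bundle $M$ on $\cX$, a section $\gamma$ of $J\otimes M$, and a regular function $\tau$ on the total space $|M|$. Put
\[Z=\{(x,c)\in|M| \;:\; \gamma(x)=j^1f(x)\otimes c\},\qquad Z^\times=Z\cap\{\tau\neq0\}.\]
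As $j^1f$ vanishes nowhere, $Z\to\cX$ is a closed immersion, so $Z$ is proper over $S$. If $S$ is a geometric point, then $\tau$ takes a single value on each connected component of $Z$. In that case $Z^\times$ is proper too.

\begin{prop}\label{prop_series}
One can attach to these data a power series $P(t)\in1+t\,\cO(S)[[t]]$, compatibly with isomorphisms and base change, with the following properties. Replacing $\tau$ by $u\tau$, with $u\in\cO(S)$, replaces $P(t)$ by $P(ut)$. If $S$ is a geometric point and $Z^\times$ is finite, then
\[P(t)=\prod_{z\in Z^\times}\big(1-t\,\tau(z)\big)^{-m_z}\qquad\text{with all }m_z\geq1.\]
In particular, if $Z^\times$ is finite and non-empty, then infinitely many coefficients of $P(t)$ are non-zero.
\end{prop}

\begin{proof}
Let $\cK$ be the Koszul complex on $|M|$ of the section $\gamma-j^1f\otimes c$, and let $q:|M|\to S$ be the projection. The terms of $\cK$ are flat over $S$, and its cohomology is supported on $Z$, which is proper over $S$. Hence $\mathrm Rq_*\cK$ is a perfect complex whose formation commutes with base change. For a stack, one first pushes forward to the coarse space. In characteristic $0$ this is exact, preserves flatness over $S$ and commutes with base change.

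Multiplication by $\tau$ is an endomorphism of $\mathrm Rq_*\cK$, and we put
\[P(t)=\det\big(1-t\tau\mid\mathrm Rq_*\cK\big)^{-1}.\]
Locally on $S$, the determinant is the alternating product of the determinants on the terms of a bounded complex of finite free modules. It does not depend on the choices, by \cite{KM} applied over each $\cO_S[t]/(t^r)$.

Over a field the determinant may be computed on cohomology, which is a direct sum over the connected components of $Z$. On each summand, $\tau$ minus its value is nilpotent. Thus components with $\tau=0$ contribute $1$. Near an isolated point $z$ of $Z$ the complex $\cK$ resolves $\cO_Z$, because $|M|$ is smooth of dimension $n+1$. So $m_z$ is the dimension of the space of functions on this component of $Z$, which is at least $1$.
\end{proof}

We use two instances of this construction.

\begin{defn}\label{def_disc}
For a section $g$ of $L$, take $M=\cO$, $\gamma=j^1g$ and $\tau=c$. We call the resulting series the \emph{discriminant series} and write it as $P(f,g;t)$.
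\end{defn}

Here $Z^\times$ consists of the pairs $(x,c)$ such that $f-c^{-1}g$ is singular at $x$. Rescaling $c$ shows that $P(f,ug;t)=P(f,g;ut)$ for a unit $u$. So the coefficient of $t^r$ is homogeneous of degree $r$ in $g$.

The second instance gives a meaning to the case $g=s^{d/a}b$.

\begin{defn}\label{def_frac}
Let $S$ be a $k$-scheme and $L=A^d\otimes B$. Let $s$ be a section of $A^a$, where $0<a<d$, and let $b$ be a section of $B$. Take $M=A^{a-d}$ and $\tau=c^as^{d-a}$, and define $\gamma$ in local trivialisations of $A$ and $B$ by
\[\gamma=\Big(sb,\ s\,\dd b+\frac da\,b\,\dd s\Big).\]
We write $P_a(f,s,b;t)$ for the resulting series.
\end{defn}

By the Leibniz rule these local expressions glue to a section of $J\otimes M$. Where $s$ has an invertible $a$-th root $\varepsilon$, we have
\begin{equation}\label{eq_root}
j^1(\varepsilon^db)=\varepsilon^{d-a}\gamma.
\end{equation}
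Since $\gamma$ is bilinear in $(s,b)$, rescaling $c$ gives $P_a(f,us,vb;t)=P_a(f,s,b;u^dv^at)$. So the coefficient of $t^r$ has bidegree $(dr,ar)$ in $(s,b)$.

\subsection{The parameter space is quasi-affine}\label{sec_H}

Let $E=\ZZ^{N+1}$ and $\PP^N=\Proj\Sym E$. Fix a Hilbert polynomial $\Pi$ of degree $n\geq1$. The smooth, geometrically connected subschemes $X\subset \PP^N$ which lie in no hyperplane form an open subset of the Hilbert scheme. The functor of sections $f$ of $\cO_X(d)$ is represented by a scheme which is affine and of finite type over this open subset \cite[7.7.6]{EGA}. We let $H$ be the open subscheme on which $f$ is smooth. The group $\GL(E)$ acts on $H$, and the scalars rescale $f$.

\begin{prop}\label{prop_qa}
If $d\geq3$, then $H$ is quasi-affine.
\end{prop}

\begin{proof}
Regard $P(f,g;t)$, for $g\in\Sym^dE$, as a power series in $t$ and the coordinates of $g$. Its coefficients are regular functions on $H$. We show that they separate geometric points. Finitely many of them then do so, as $H\times H$ is noetherian. These give a separated quasi-finite morphism to an affine space, and Zariski's main theorem completes the proof.

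Let $(X,f)\in H(\kappa)$ and $V=\Sym^dE_\kappa$, and put
\[\cD=\{g\in V\;:\;f+g|_X\text{ is not smooth}\}.\]
For $x\in\PP^N$, let $V_x\subset V$ be the space of forms vanishing to order at least two at $x$. It contains $l^2\cdot\Sym^{d-2}E_\kappa$ for every linear form $l$ vanishing at $x$. As $d\geq3$, it therefore generates the 1-jets at every other point. By a dimension count, for any $g_0\in V$ the general member of $f+g_0+V_x$ is smooth on $X-\{x\}$. Hence
\[g_0+V_x\subset\cD\iff x\in X\text{ and }j^1(f+g_0|_X)(x)=0.\]
Such a $g_0$ exists for each $x\in X$, and it satisfies $f(x)=-g_0(x)$. So $\cD$ determines $X$ and $f$.

The variety of pairs $(x,g)$ with $f+g$ singular at $x\in X$ is irreducible of dimension $\dim V-1$. By the above, one of its fibres over $\cD$ is a single point. So $\cD$ is an irreducible hypersurface, and the $g$ for which $f+g$ has infinitely many singular points lie in codimension at least two in $V$. Moreover $0\notin\cD$, so $\cD$ is quasi-finite and dominant over the space of lines in $V$. For general $g$, therefore, $Z^\times$ is finite, and the poles of $P(f,g;t)$ are exactly the $t$ with $-tg\in\cD$. Thus the series determines a dense subset of $\cD$, and hence $\cD$.
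\end{proof}

\section{Pencils with a multiple member}

In this section we prove the two results which will give the condition $(\fN)$.

\subsection{Manifolds in any characteristic}

Let $\kappa$ be algebraically closed of characteristic $p\geq0$, and let $\ell\neq p$ be a prime. Let $d\geq3$, let $(X,f)\in H(\kappa)$ and put $Y=\{f=0\}$. Fix a non-zero linear form $s$, and write $D=X\cap\{s=0\}$ and $X_s=X-D$.

\begin{lemma}\label{lem_move}
If $n\geq2$, there is a smooth section $f'$ of $\cO_X(d)$, congruent to $f$ modulo $s$, such that the function $f'/s^d$ has a critical point on $X_s$.
\end{lemma}

\begin{proof}
Choose $x\in X_s$. If $X\neq\PP^N$ then $X$ is not linear, and we choose $x$ outside the embedded tangent space at some point of $X_s$. Take coordinates $z_1,\dots,z_N$ on $\Af^N=\{s\neq0\}$ centred at $x$. Let $\varphi=f/s^d+l$, where $l$ is a linear form in the $z_i$ chosen so that $x$ is a critical point of $\varphi$ on $X_s$. Let $Q$ be the span of $1$ and the monomials of degrees $2,\dots,d-1$. For $q\in Q$, the section $f_q=s^d(\varphi+q)$ is congruent to $f$ modulo $s$, and $f_q/s^d$ is critical at $x$. We show that $f_q$ is smooth for general $q$.

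Smoothness along $D$ is an open condition on $q$. It holds for $q=0$, since $f_0\equiv f$ modulo $s^2$. Also $f_q(x)\neq0$ for general $q$.

Let $y\in X_s-\{x\}$, and change coordinates linearly so that $y=(1,0,\dots,0)$. The functions $1$ and $z_1z_i$ for $i\geq2$, together with $z_1^2$ or $z_1^3$, show that $Q$ generates the 1-jets of $X$ at $y$, with one exception. The exception occurs when $p=2$, $d=3$ and the vector field $\vartheta=\sum z_i\partial/\partial z_i$ is tangent to $X$ at $y$. In this case $Q$ generates the hyperplane of jets killed by $\vartheta$.

Thus being singular at $y$ is impossible or imposes $n+1$ conditions on $q$, unless $y$ is exceptional and $\vartheta\varphi(y)=0$, when it imposes $n$ conditions. It remains to see that points of this last kind are not dense. If $X\neq\PP^N$, this follows from the choice of $x$. If $X=\PP^N$, $p=2$ and $d=3$, then $\vartheta\varphi$ is the cubic part of $\varphi$, which is $f|_D$. This is non-zero, because a smooth cubic of positive dimension is irreducible.
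\end{proof}

\begin{prop}\label{prop_pencil}
Let $Y_t=\{f=ts^d\}\subset X$. Either $Y_t$ is singular for some $t\in\kappa$, or the local system on $\Af^1$ with stalks $H^{n-1}(Y_t,\FF_\ell)$ is non-constant.
\end{prop}

\begin{proof}
Let $f'$ be any smooth section congruent to $f$ modulo $s$, and consider the proper family
\[\cY'=\{f'=ts^d\}\subset X\times\Af^1\longrightarrow\Af^1.\]
It is the disjoint union of $(Y\cap D)\times\Af^1$ and an open set isomorphic to $X_s$, on which the projection is $f'/s^d$. Since $j^1(s^d)$ vanishes on $D$, the projection is smooth along the first piece. So $\cY'$ is smooth. The singular locus of each fibre is proper and lies in the affine variety $X_s$, hence is finite. Only finitely many fibres are singular, since the fibre over $0$ is smooth.

Let $\mu(f')$ be the sum of the Milnor numbers of the critical points of $f'/s^d$. Let $\Sw(f')\geq0$ be the Swan conductor at $\infty$ of the cohomology in degree $n-1$ of the generic fibre. In all other degrees the monodromy is trivial, by the weak Lefschetz theorem and Poincar\'e duality. The total dimension of the vanishing cycles at an isolated critical point is its Milnor number \cite[Th\'eor\`eme 2.4]{Del}. So the Grothendieck--Ogg--Shafarevich formula \cite{Ray} gives
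\begin{equation}\label{eq_gos}
\chi_c(X_s)+\chi(Y\cap D)-\chi(Y)=(-1)^n\big(\mu(f')+\Sw(f')\big).
\end{equation}
Here we used that all smooth members of $|\cO_X(d)|$ have the same Euler characteristic.

The left side of \eqref{eq_gos} does not depend on $f'$. If $n\geq2$, it is non-zero by Lemma \ref{lem_move}. If $n=1$, it is at most $\chi(X)-d\deg X<0$. Taking $f'=f$, we conclude that $\mu(f)>0$ or $\Sw(f)>0$.
\end{proof}

\begin{ex}
The second alternative occurs. Take $X=\PP^1$, $d=p\geq3$, $f=x^p-xy^{p-1}$ and $s=y$. Every $Y_t$ is smooth, and the family is the Artin--Schreier cover of $\Af^1$. For $d=2$ both alternatives can fail, as $f=xy$ and $s=y$ show.
\end{ex}

\subsection{Orbifolds in characteristic $0$}

Let $\cX$ be a smooth, proper, connected Deligne--Mumford stack of dimension $n$ over $k$. Let $A$ and $B$ be line bundles on $\cX$, and suppose that a power of $A$ descends to an ample line bundle on the coarse space.

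\begin{prop}\label{prop_orb}
Let $f$ be a smooth section of $A^d\otimes B$, and let $s\in H^0(A^a)$ and $b\in H^0(B)$ be non-zero, with $a>0$. Suppose that there are algebraically independent sections $x_i\in H^0(A^{m_i})$, for $0\leq i\leq n$, with $0<m_i<d-a$. Then $P_a(f,s,b;t)\neq1$.
\end{prop}

\begin{proof}
We use the notation of Definition \ref{def_frac}. The stack $Z^\times$ is proper and lies in $\{s\neq0\}$, whose coarse space is affine. So it is finite, and by Proposition \ref{prop_series} we need only show that it is non-empty.

Let $\Sigma\to\{s\neq0\}$ be the finite \'etale cover obtained by adjoining an $a$-th root $\varepsilon$ of $s$. Put $y_i=x_i/\varepsilon^{m_i}$ and $m=\max m_i$. On $\Sigma\times\Af^1\times\Af^{n+1}$, with coordinates $u$ and $v=(v_0,\dots,v_n)$ on the last two factors, put $\psi=u+\sum v_iy_i$. Let $I$ be the closed substack where the jet of $f-\psi\varepsilon^db$ along $\Sigma$ vanishes. By \eqref{eq_root}, in local trivialisations its equation is
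\begin{equation}\label{eq_I}
j^1f=\psi\,\varepsilon^{d-a}\gamma+\sum_iv_i\,\varepsilon^{d-a-m_i}\theta_i,
\qquad\theta_i=\Big(0,\ b\big(s\,\dd x_i-\tfrac{m_i}{a}x_i\,\dd s\big)\Big).
\end{equation}
Note that $\gamma$ and the $\theta_i$ are regular along $\{s=0\}$ as well.

\emph{The stack $I$ is non-empty.} The $x_i$ define a dominant map from the $\GG_m$-torsor of $A$ to $\Af^{n+1}$. It is \'etale on a dense $\GG_m$-invariant open set, which meets $\Sigma$ at a point where $b\neq0$. There the $\dd y_i$ span the cotangent space of $\Sigma$. So we can choose $u$ and $v$ such that $\psi$ and $f/(\varepsilon^db)$ have the same 1-jet at this point.

\emph{The map $v:I\to\Af^{n+1}$ is proper.} Take a $k((z))$-point of $I$ with all $v_i\in k[[z]]$. After extracting a root of $z$, its image in $\cX$ extends to a $k[[z]]$-point. We lift this to an \'etale chart on which $A$ and $B$ are trivial. Put $\nu=\ord\varepsilon\geq0$, so that $\ord y_i\geq-m\nu$. We claim that
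\begin{equation}\label{eq_psi}
\ord\psi\geq-m\nu.
\end{equation}

Suppose that $b$ is not identically zero on the arc. The function $f-\psi\varepsilon^db$ vanishes on the arc together with its derivatives along $\Sigma$. Differentiating with respect to $z$ therefore gives $u'+\sum v_i'y_i=0$. So $\ord u'\geq-m\nu$. As the characteristic is $0$, we get $\ord u\geq-m\nu$, and \eqref{eq_psi} follows.

Suppose instead that $b$ vanishes on the arc. Then \eqref{eq_I} reads $j^1f=\psi\varepsilon^{d-a}\gamma$. Hence $c=(\psi\varepsilon^{d-a})^{-1}$ defines a $k((z))$-point of $Z$ with $\tau=\psi^{-a}$. Since $\tau$ is locally constant on $Z_{\mathrm{red}}$, we have $\psi\in k^*$, and \eqref{eq_psi} holds again.

Now the right side of \eqref{eq_I} has order at least $(d-a-m)\nu$. The left side has order $0$, because $f$ is smooth. As $d-a-m>0$, we get $\nu=0$. So the arc stays in $\Sigma$, and $u\in k[[z]]$ by \eqref{eq_psi}. This proves properness.

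The coarse space of $I$ is affine, so it is finite over $\Af^{n+1}$. Since $I$ is non-empty and is cut out by $n+1$ equations in a smooth stack of dimension $2n+2$, it has dimension at least $n+1$. Hence $I$ surjects onto $\Af^{n+1}$. At a point with $v=0$ we have $j^1f=u\varepsilon^{d-a}\gamma$. Then $u\neq0$, and we obtain a point of $Z$ with $\tau=u^{-a}\neq0$.
\end{proof}

\section{Moduli of smooth and quasismooth hypersurfaces}

\subsection{Hypersurfaces in a varying manifold}

Let $H$ and $E$ be as in Section \ref{sec_H}. Put $\cM=[H/\GL(E)]$, and let $\cE$ be the vector bundle on $\cM$ defined by $E$.

\begin{theorem}\label{thm_main}
Let $d\geq3$. Then $\cM$ is separated, its coarse moduli space is a quasi-projective scheme over $\ZZ$, and a power of $(\det\cE)^{-1}$ descends to an ample line bundle on it. Moreover, $H$ lies in the stable locus of an equivariant projective embedding.
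\end{theorem}

\begin{proof}
By Proposition \ref{prop_qa}, $\cO_H$ is ample. We apply Theorem \ref{thm_crit} with $\cL=\cO_H$, $\Lambda=\GL(E)$ and $K=E$. It suffices to verify $(\fN)$ over $\ZZ[1/\ell]$ for each prime $\ell$, and we now work over this ring.

The coefficient of $t^r$ in $P(f,s^d;t)$ is a covariant of order $dr$ with values in $\cO_H$. We call these the covariants of the first kind.

To define those of the second kind, let $\Omega\subset H\times E$ be the open set of $(X,f,s)$ for which $f-s^d$ is smooth on $X$. It is invariant and contains $H\times\{0\}$. By smooth and proper base change, the groups $H^{n-1}(\{f=s^d\},\FF_\ell)$ are the fibres of an equivariant finite \'etale cover $\rho:T\to\Omega$. Since $\Omega$ is quasi-affine, there is a representation $U\to\cO(T)$ which generates $\rho_*\cO_T$ as an $\cO_\Omega$-module.

Let $\rho_0:T_0\to H$ be the restriction of $\rho$ to $H\times\{0\}$. \'Etale covers extend uniquely to nilpotent thickenings. So over each infinitesimal neighbourhood of $H\times\{0\}$, the cover $T$ is canonically, and hence equivariantly, the pullback of $T_0$. Each $\phi\in U$ therefore has a Taylor expansion
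\[\sum_{r\geq0}\phi_r,\qquad\phi_r\in\cO(T_0)\otimes\Sym^r(E^\vee).\]
The map $\phi\mapsto\phi_r$ is a covariant of order $r$ with values in $U^\vee\otimes\rho_{0*}\cO_{T_0}$.

We claim that $(\fN)$ holds with $\cV=\cO_H\oplus(U^\vee\otimes\rho_{0*}\cO_{T_0})$. Let $h=(X,f)\in H(\kappa)$ and $0\neq s\in E_\kappa$.

Suppose that $f-ts^d$ is singular for some $t\in\kappa$. For $g=s^d$, the scheme $Z^\times$ of Definition \ref{def_disc} is then non-empty. It is proper and lies in $X_s$, so it is finite. By Proposition \ref{prop_series}, infinitely many covariants of the first kind are non-zero at $(h,s)$.

Otherwise the line $\{(h,ts):t\in\kappa\}$ lies in $\Omega$. The restriction $T'$ of $T$ to this line is the pullback under $t\mapsto t^d$ of the local system of Proposition \ref{prop_pencil}, which is non-constant. The map $t\mapsto t^d$ has a single point over $0$, so it is surjective on fundamental groups. Hence $T'$ is a non-trivial cover of $\Af^1$.

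Assume that only finitely many covariants of the second kind are non-zero at $(h,s)$. Each point of $T'$ over $0$ gives a homomorphism of $\kappa[t]$-algebras $\cO(T')\to\kappa[[t]]$, by Taylor expansion. By assumption it sends $U$ into $\kappa[t]$. Since $U$ generates $\cO(T')$ as a $\kappa[t]$-module, the whole image lies in $\kappa[t]$. So $T'\to\Af^1$ has a section through every point over $0$, and is trivial. This contradiction proves the claim.
\end{proof}

\begin{rmk}
The open substack of $\cM$ on which $X$ is linearly normal has an intrinsic description. It is the stack of triples $(\pi:X\to S,A,f)$, where $\pi$ is smooth and proper with connected fibres, $A$ is fibrewise very ample with Hilbert polynomial $\Pi$, the sheaf $\pi_*A$ is locally free of rank $N+1$ and commutes with base change, and $f$ is a smooth section of $A^d$. On this substack $\cE=\pi_*A$.

Separatedness says that an isomorphism between the generic fibres of two such triples over a discrete valuation ring always extends. This is the conclusion of the Matsusaka--Mumford theorem, with the smooth divisor taking the place of the hypothesis of non-ruledness.
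\end{rmk}

\subsection{Hypersurfaces in a fixed orbifold}

Let $X$ be a projective variety over $k$ with quotient singularities. It is the coarse space of a canonical smooth Deligne--Mumford stack $\cX$, which is isomorphic to $X$ over the smooth locus \cite[Proposition 2.8]{Vis}. Automorphisms of $X$ lift to $\cX$, and $\Pic(\cX)=\Cl(X)$, with the same spaces of sections. A hypersurface is \emph{quasismooth} if its equation is a smooth section on $\cX$. For toric orbifolds this is the notion of \cite{BC,Bun}.

\begin{theorem}\label{thm_fixed}
Let $n=\dim X\geq1$ and let $\alpha\in\Cl(X)$ be ample. Suppose that there are an ample $\beta\in\Cl(X)$ and an integer $d$ such that $|\alpha-d\beta|\neq\emptyset$ and the section ring of $\beta$ contains $n+1$ algebraically independent homogeneous elements of degree less than $d/2$. Then $\Aut(X,\alpha)$ acts properly on $\cY_\alpha^{\QS}$ and has a quasi-projective geometric quotient.
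\end{theorem}

\begin{proof}
The group $\Aut(X,\alpha)$ is linear algebraic. Quotients of quasi-projective varieties by finite groups are quasi-projective, so it suffices to treat its identity component. Let $A$ and $B$ be the line bundles on $\cX$ of classes $\beta$ and $\alpha-d\beta$. The identity component has a finite cover $G'$ for which $A$ and $B$ are linearised over the smooth locus of $X$ \cite{KKLV}, and hence over $\cX$. Let $G=G'\times\GG_m$, where $\GG_m$ rescales $B$. Then $G$ acts linearly on $V=H^0(A^d\otimes B)$, with $\GG_m$ acting by scalars. It suffices to prove the assertion for the action of $G$ on the open set $V^\circ$ of smooth sections.

Let $a$ run over the integers with $0<a<d/2$ and $E_a:=H^0(A^a)\neq0$, and let $F=H^0(B)$. Put
\[E=\bigoplus_a\Sym^dE_a\otimes\Sym^aF,\qquad K=\bigcup_aK_a,\qquad K_a=\{s^d\otimes b^a\;:\;s\in E_a,\ b\in F\}.\]
Let $\Lambda$ be the image of $\prod_a\GL(E_a)\times\GL(F)$ in $\GL(E)$. The cone $K$ is closed and $\Lambda$-invariant, and it spans $E$.

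The homomorphism $G\to\Lambda$ has finite kernel. Indeed, for non-zero $s\in E_a$, $s'\in E_{a'}$ and $b\in F$, an element of the kernel fixes the rational function
\[\frac{(s^db^a)^{a'}}{(s'^{\,d}b^{a'})^a}=\Big(\frac{s^{a'}}{s'^{\,a}}\Big)^d.\]
By hypothesis, $k(X)$ is finite over the field generated by these functions. So there are finitely many possibilities for the component in $G'$. The component in $\GG_m$ is then determined up to an $a$-th root of unity.

The variety $K_a$ is the cone over a Segre--Veronese embedding, so $k[K_a]_r$ is the space of polynomials of bidegree $(dr,ar)$ in $(s,b)$. The coefficient of $t^r$ in $P_a(f,s,b;t)$ is therefore a $G$-invariant function on $V^\circ\times K_a$ of degree $r$. Pull it back along the projection $K\to K_a$. By Proposition \ref{prop_orb}, these functions for $r\geq1$ have no common zero on $V^\circ\times(K-\{0\})$. Now apply Corollary \ref{cor_nonred}.
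\end{proof}

\begin{cor}\label{cor_toric}
The stack $[\cY^{\QS}_\alpha/\Aut(X,\alpha)]$ is a separated Deligne--Mumford stack with a quasi-projective coarse moduli space in each of the following cases.
\begin{enumerate}
\item $X$ is a projective toric orbifold, $\alpha$ is ample, and $\alpha-3\beta$ is effective for some ample Cartier class $\beta$.
\item $X=\PP(a_0,\dots,a_n)$ is well-formed and $\alpha$ has degree $d>2\max a_i$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case $\beta$ is base point free, so it has $n+1$ algebraically independent sections, and we take $d=3$. In the second case take $\beta$ of degree $1$ and use the coordinates.
\end{proof}

\begin{ex}
The inequality in Corollary \ref{cor_toric}(2) cannot be weakened to $d\geq2\max a_i$. The quasismooth hypersurfaces $zw+g(x,y)=0$ of degree $2a$ in $\PP(1,1,a,a)$ are preserved by a torus. The exact condition for finiteness of the stabilisers, which corrects the bound $d\geq\max a_i+2$ of \cite{Bun}, is due to Esser \cite[Theorem 3.1]{Ess}.
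\end{ex}

\begin{ex}
Unlike Mumford's quotient, ours need not be affine. Let $X$ be the blow-up of $\PP^2$ at a point, with line class $l$ and exceptional class $\eta$. Take $\beta=2l-\eta$ and $\alpha=rl-\eta$ with $r\geq6$. Then $\alpha-3\beta$ is effective. The quotient is the moduli space of smooth plane curves of degree $r$ with a marked point, and it contains complete curves.
\end{ex}

\subsection{Hypersurfaces in a varying orbifold}

Let $\cP$ be the weighted projective stack over $k$ with weights $a_0,\dots,a_N$. Let $E_a$ be the span of the coordinates of weight $a$, and let $\Lambda=\prod_a\GL(E_a)$. Fix a connected component of the Hilbert scheme of $\cP$. Let $H_{\cP}$ be the scheme of pairs $(\cX,f)$, where $\cX\subset\cP$ is a smooth connected substack of positive dimension belonging to this component, no non-zero element of any $E_a$ vanishes on $\cX$, and $f$ is a smooth section of $\cO_{\cX}(d)$.

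\begin{theorem}\label{thm_weighted}
If $d>2\max a_i$, then $[H_{\cP}/\Lambda]$ is a separated Deligne--Mumford stack with a quasi-projective coarse moduli space.
\end{theorem}

\begin{proof}
By Olsson and Starr \cite{OS}, the component is projective: a generating sheaf embeds it in a Quot scheme on the coarse space of $\cP$. Taking a sum of the sheaves $\cO(i)$ as generating sheaf makes this embedding equivariant, so the component has an ample linearisation. As in Section \ref{sec_H}, the scheme $H_{\cP}$ is quasi-affine over the component, so it has an ample linearisation too.

Put $E=\bigoplus_aE_a$ and $K=\bigcup_aE_a$. Take $A=\cO(1)$ and $B=\cO$ in Definition \ref{def_frac}. The coefficients of $t^r$, for $r\geq1$, in the series $P_a(f,s,1;t)$ are covariants of positive order with values in $\cO$. By Proposition \ref{prop_orb}, with the $x_i$ chosen among the coordinates, they have no common zero with $s\neq0$. Taking their powers, we see that $(\fN)$ holds, and Theorem \ref{thm_crit} applies.
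\end{proof}

\begin{rmk}
Using the reductive group $\Lambda$ loses no isomorphisms. Suppose that the section rings of two polarised orbifolds are generated in degrees at most $m<d/2$. Embed each by bases of all the spaces $H^0(A^a)$ with $1\leq a\leq m$. Then every polarised isomorphism between them is induced by an element of $\Lambda$.
\end{rmk}

\begin{rmk}
Theorem \ref{thm_crit} also compactifies each of these moduli spaces by a projective GIT quotient. The compactification depends on the covariants chosen, and we do not give a modular description of its boundary.
\end{rmk}

\end{document}
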